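\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{construction}[definition]{Construction}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SPP}[2]{\textup{SPP}(#1;#2)}
\newcommand{\QTCPP}[2]{\textup{QTCPP}(#1;#2)}
\newcommand{\eSPP}[2]{\textup{e-SPP}(#1;#2)}
\newcommand{\stairPP}[2]{\textup{stair-PP}(#1;#2)}
\newcommand{\pstairPP}[2]{\textup{p-stair-PP}(#1;#2)}
\newcommand{\Sym}[2]{\textup{Sym}(#1;#2)}

\title{A direct bijection from quasi transpose complementary plane partitions\\
to symmetric plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, sign-free bijection between quasi transpose complementary plane
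partitions (QTCPPs) and symmetric plane partitions (SPPs) in an $n\times n\times M$ box.
First, the differences between neighbouring entries of a QTCPP are arranged in a
symmetric matrix. The QTCPP condition says exactly that no lattice path across this
matrix has weight greater than $M$. The Burge correspondence then turns the matrix into
an SPP whose largest entry is the maximal weight of a path. Both steps are proved from
the definitions. The same method gives bijections for Proctor's two equinumerosities.
\end{abstract}

\tableofcontents

\section{Introduction}

When two families of plane partitions are counted by the same formula, one would like a
bijection that shows why. One way to obtain it is to recognize both families as encodings
of a third. In this paper we do so for symmetric plane partitions (SPPs) and quasi
transpose complementary plane partitions (QTCPPs).

Schreier-Aigner \cite{SA} proved by computation that
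\[
  \#\SPP{n}{M}=\#\QTCPP{n}{M},
\]
and asked for a bijection. Earlier, Proctor \cite{Pro} had used representation theory to
prove
\begin{equation}\label{eq:proctor}
  \#\SPP{n}{M}=\#\pstairPP{n}{M},\qquad \#\eSPP{n}{m}=\#\stairPP{n}{m};
\end{equation}
all five classes are defined in Section~\ref{sec:def}. A bijection for the second of
Proctor's identities comes from the symplectic jeu de taquin of Sheats \cite{She}. The
other two problems were solved by Inoue \cite{Ino}. His solution reduces them to a
refinement of that second identity, treating even and odd $M$ separately. It then passes
through three lattice path models and two auxiliary signed sets, and composes the
resulting signed bijections by the involution principle.

Our construction has two steps:
\[
  \QTCPP{n}{M}\ \xrightarrow[\text{differences}]{\quad\Phi\quad}\ \Sym{n}{M}\
  \xrightarrow[\text{growth diagram}]{\quad\Psi\quad}\ \SPP{n}{M}.
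\]
Here $\Sym{n}{M}$ consists of the symmetric $n\times n$ matrices over $\Z_{\ge0}$ in which
every path from the bottom-left to the top-right corner has weight at most $M$. No signs
or cancellations occur, and the parity of $M$ plays no role. The bijection and its inverse
each take $O(n^3)$ additions, subtractions and comparisons, whatever the value of $M$.

The tools are classical. The map $\Phi$ is Stanley's transfer map \cite{Sta} followed by a
reflection. The map $\Psi$ is the Burge correspondence \cite{Bur}, \cite[A.4]{Ful},
restricted to symmetric matrices. We describe it by a growth diagram in the sense of Fomin
\cite{Fom}, using the local rule found in van Leeuwen \cite{vL}; see \cite{BOZ} for a
related description. The closest earlier work concerns last passage percolation. Baik and
Rains \cite{BR} related the maximal path weight of matrices with this symmetry to
tableaux with a bounded first row. Bisi and Zygouras \cite{BZ} related the same quantity
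to symplectic and orthogonal patterns, by applying RSK to half of the matrix. In a similar
spirit, Krattenthaler \cite{Kra} used growth diagrams to pass between oscillating and
semistandard tableaux. Our contribution is the observation that the transfer map identifies
QTCPPs with $\Sym{n}{M}$, so that these tools solve the bijection problem directly. We
prove every property that we use, and no cited result is needed to check the argument.

\medskip
\noindent\textit{Organization of this paper.}
Section~\ref{sec:def} fixes the notation. Section~\ref{sec:phi} constructs $\Phi$, and
Section~\ref{sec:psi} constructs $\Psi$. Section~\ref{sec:main} combines them and also
treats \eqref{eq:proctor}. Section~\ref{sec:ex} works through an example, and
Section~\ref{sec:end} contains closing remarks.

\section{Definitions}\label{sec:def}

\subsection{SPPs and QTCPPs}

Throughout, $n\ge1$ and $M,m\ge0$ are integers. A \emph{plane partition} is an array of
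non-negative integers that decreases weakly along rows and down columns.

\begin{definition}
Consider the plane partitions $\pi=(\pi_{i,j})_{1\le i,j\le n}$ with $\pi_{1,1}\le M$.
Among them,
\begin{itemize}
\item $\SPP{n}{M}$ consists of those with $\pi_{i,j}=\pi_{j,i}$ for all $i,j$;
\item $\QTCPP{n}{M}$ consists of those with $\pi_{i,j}+\pi_{n+1-j,n+1-i}=M$ whenever
$i+j\ne n+1$.
\end{itemize}
\end{definition}

Let $\Delta=\{(i,j)\in\Z_{>0}^2\mid i+j\le n+1\}$ be the staircase. A cell of $\Delta$ is
\emph{outer} if $i+j=n+1$, and \emph{inner} otherwise. Write $\stairPP{n}{M}$ for the set
of plane partitions on $\Delta$ with $\pi_{1,1}\le M$. For any integer array $\pi$ on
$\Delta$, put
\[
  u_{i,j}=\min(\pi_{i-1,j},\pi_{i,j-1}),\qquad\text{where }\pi_{0,j}=\pi_{i,0}=M.
\]

A QTCPP is determined by its restriction to $\Delta$. The inequalities between two cells
outside $\Delta$ are mirror images of those between two inner cells. The entries below and
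to the right of an outer cell $(i,j)$, when they exist, are $M-\pi_{i,j-1}$ and
$M-\pi_{i-1,j}$. Hence we may identify
\begin{equation}\label{eq:qtcpp}
  \QTCPP{n}{M}=\{\pi\in\stairPP{n}{M}\mid
  \pi_{i,j}+u_{i,j}\ge M\text{ for every outer cell }(i,j)\}.
\end{equation}

\subsection{Proctor's parity classes}

\begin{definition}
The set $\pstairPP{n}{M}$ of \emph{parity staircase plane partitions} consists of the
elements of $\stairPP{n}{M}$ whose inner entries are all congruent to $M$ modulo $2$. The
set $\eSPP{n}{m}$ of \emph{even SPPs} consists of the elements of $\SPP{n}{2m}$ whose
diagonal entries are all even.
\end{definition}

\section{Differences on the QTCPPs side}\label{sec:phi}

\begin{definition}
A \emph{path} in an $n\times n$ integer matrix $A$ is a sequence of cells from $(n,1)$ to
$(1,n)$ with unit steps up or to the right. Its \emph{weight} is the sum of its entries,
and $L(A)$ is the largest weight of a path. We write $\Sym{n}{M}$ for the set of symmetric
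$n\times n$ matrices $A$ over $\Z_{\ge0}$ with $L(A)\le M$.
\end{definition}

For an array $b\colon\Delta\to\Z_{\ge0}$, let $A(b)$ be the symmetric matrix with entries
\[
  a_{n+1-i,j}=a_{j,n+1-i}=b_{i,j}.
\]
In other words, turn $b$ upside down and reflect it in the main diagonal. Each symmetric
matrix over $\Z_{\ge0}$ arises from exactly one $b$, and the outer cells become the
diagonal.

Call a sequence of cells of $\Delta$ a \emph{route} if it starts at $(1,1)$ and has unit
steps down or to the right. A path in $A(b)$ meets the diagonal exactly once. It therefore
amounts to a pair of routes ending at the same outer cell, with that cell counted once. The
two routes can be chosen independently, so a heaviest path can use the same route twice:
\begin{equation}\label{eq:fold}
  L(A(b))=\max_{(i,j)\text{ outer}}\ \ \max_{R\text{ a route to }(i,j)}
  \Bigl(b_{i,j}+2\sum_{c\in R\text{ inner}}b_c\Bigr).
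\end{equation}

\begin{lemma}[transfer map]\label{lem:transfer}
Put $(\partial\pi)_{i,j}=u_{i,j}-\pi_{i,j}$. Then $\partial$ is a bijection from the
arrays $\pi\colon\Delta\to\Z_{\le M}$ with weakly decreasing rows and columns to the arrays
$\Delta\to\Z_{\ge0}$. Moreover, $M-\pi_{i,j}$ is the largest sum of $\partial\pi$ along a
route to $(i,j)$.
\end{lemma}

\begin{proof}
The conditions on $\pi$ say exactly that $\partial\pi\ge0$. Given $b\ge0$, the equation
$\partial\pi=b$ reads
\[
  M-\pi_{i,j}=b_{i,j}+\max(M-\pi_{i-1,j},\,M-\pi_{i,j-1}).
\]
This recursion has a unique solution, and the largest sums along routes satisfy it.
\end{proof}

\begin{construction}\label{con:phi}
The map $\Phi(\pi)=A(\partial\pi)$ is a bijection $\QTCPP{n}{M}\to\Sym{n}{M}$. Its inverse
sends $A(b)$ to the array computed row by row from $\pi_{i,j}=u_{i,j}-b_{i,j}$.
\end{construction}

\begin{proof}
Let $\pi$ be any array in the domain of Lemma~\ref{lem:transfer}. That lemma and
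\eqref{eq:fold} give
\[
  L(A(\partial\pi))
  =\max_{(i,j)\text{ outer}}\bigl(2(M-\pi_{i,j})-(\partial\pi)_{i,j}\bigr)
  =\max_{(i,j)\text{ outer}}\bigl(2M-\pi_{i,j}-u_{i,j}\bigr).
\]
This is at most $M$ if and only if $\pi_{i,j}+u_{i,j}\ge M$ at every outer cell. Since
$u_{i,j}\le M$, these inequalities force the outer entries, and hence all entries, to be
non-negative. By \eqref{eq:qtcpp}, they hold exactly when $\pi\in\QTCPP{n}{M}$.
\end{proof}

\section{Growth diagrams on the SPPs side}\label{sec:psi}

In this section a \emph{partition} is an integer vector
$\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. For two partitions, $\kappa\prec\lambda$
means
\[
  \lambda_1\ge\kappa_1\ge\lambda_2\ge\kappa_2\ge\dots\ge\lambda_n\ge\kappa_n.
\]
A \emph{pattern} is a chain $0=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^n$. In any
such chain, or initial part of one, $\lambda^j_r=0$ for $r>j$. We identify a symmetric
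$n\times n$ plane partition $\sigma$ with the list of its diagonals:
\begin{equation}\label{eq:diag}
  \lambda^j_r=\sigma_{r,\,r+n-j}\qquad(1\le r\le j\le n).
\end{equation}
The row and column inequalities of $\sigma$ are precisely the relations
$\lambda^{j-1}\prec\lambda^j$. Thus $\SPP{n}{M}$ is the set of patterns with
$\lambda^n_1\le M$.

\subsection{The local rule}

\begin{lemma}\label{lem:local}
Fix partitions $\mu,\nu$ with $\mu_n=\nu_n=0$. Given a partition $\kappa\prec\mu,\nu$ and
$a\in\Z_{\ge0}$, put $d_n=a$, compute
\begin{equation}\label{eq:rule}
  \lambda_{r+1}=\min(\kappa_r,d_{r+1}),\qquad
  d_r=\mu_r+\nu_r-\kappa_r+d_{r+1}-\lambda_{r+1}
\end{equation}
for $r=n-1,\dots,1$, and put $\lambda_1=d_1$. Then $(\kappa,a)\mapsto\lambda$ is a
bijection
\[
  \{\kappa\mid\kappa\prec\mu,\nu\}\times\Z_{\ge0}\longrightarrow
  \{\lambda\mid\mu,\nu\prec\lambda\}.
\]
The inverse starts from $d_1=\lambda_1$, computes
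\begin{equation}\label{eq:back}
  \kappa_r=\max(\lambda_{r+1},\,\mu_r+\nu_r-d_r),\qquad
  d_{r+1}=d_r+\kappa_r+\lambda_{r+1}-\mu_r-\nu_r
\end{equation}
for $r=1,\dots,n-1$, and ends with $\kappa_n=0$ and $a=d_n$.
\end{lemma}

\begin{proof}
An ordered pair of integers is determined by its minimum and its difference, and these can
be prescribed freely. So the step $(\kappa_r,d_{r+1})\mapsto(\lambda_{r+1},d_r)$ is a
bijection of $\Z^2$. Its inverse is \eqref{eq:back}, because
$\kappa_r=\lambda_{r+1}+\max(0,\kappa_r-d_{r+1})$.

Put $\alpha_r=\max(\mu_r,\nu_r)$ and $\beta_r=\min(\mu_r,\nu_r)$, so that
$\alpha_r+\beta_r=\mu_r+\nu_r$. The first formulas of \eqref{eq:rule} and \eqref{eq:back}
show, respectively, that
\begin{align*}
  \kappa_r\ge\alpha_{r+1}\ \text{ and }\ d_{r+1}\ge\alpha_{r+1}
  &\iff\lambda_{r+1}\ge\alpha_{r+1},\\
  \kappa_r\le\beta_r
  &\iff\lambda_{r+1}\le\beta_r\ \text{ and }\ d_r\ge\alpha_r.
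\end{align*}
Using these for $r=n-1,\dots,1$ in turn, we obtain
\[
  \bigl(d_n\ge\alpha_n,\ \ \alpha_{r+1}\le\kappa_r\le\beta_r\text{ for all }r<n\bigr)
  \iff
  \bigl(d_1\ge\alpha_1,\ \ \alpha_{r+1}\le\lambda_{r+1}\le\beta_r\text{ for all }r<n\bigr).
\]
As $\alpha_n=\kappa_n=0$, the left side says that $a\ge0$ and $\kappa\prec\mu,\nu$. The
right side says that $\mu,\nu\prec\lambda$.
\end{proof}

\subsection{From symmetric matrices to patterns}

Let $A=(a_{i,j})$ be an $n\times n$ matrix over $\Z_{\ge0}$. Its \emph{growth diagram} is
the array of partitions $\lambda(i,j)$, $0\le i,j\le n$, defined as follows. We set
$\lambda(i,0)=\lambda(0,j)=0$, and for $i,j\ge1$ we let $\lambda(i,j)$ be the output of
Lemma~\ref{lem:local} for
\begin{equation}\label{eq:cell}
  \kappa=\lambda(i-1,j-1),\qquad\mu=\lambda(i-1,j),\qquad\nu=\lambda(i,j-1),\qquad
  a=a_{i,j}.
\end{equation}
By induction, the rows and columns of the diagram are $\prec$-chains starting at $0$. Hence
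$\lambda(i,j)_r=0$ for $r>\min(i,j)$, and the hypotheses of the lemma hold at every cell.

\begin{construction}\label{con:psi}
Let $\Psi(A)=(\lambda(n,0),\dots,\lambda(n,n))$ be the last row of the growth diagram. Then
$\Psi$ is a bijection from the symmetric $n\times n$ matrices over $\Z_{\ge0}$ to the
patterns. To invert it, write the pattern in both the last row and the last column, and
apply \eqref{eq:back} cell by cell, working back from $(n,n)$.
\end{construction}

\begin{proof}
Write any two patterns with the same final term in the last row and the last column, and
fill in the diagram backwards by \eqref{eq:back}. Each partition $\lambda(i,j)$ obtained is
entrywise at most $\lambda(i,n)$ and $\lambda(n,j)$, so $\lambda(i,j)_r=0$ for
$r>\min(i,j)$. Thus Lemma~\ref{lem:local} applies at every cell, and row $0$ and column $0$
come out zero. Since each step is reversible, taking the last row and the last column is a
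bijection from all $n\times n$ matrices over $\Z_{\ge0}$ to such pairs of patterns.

The rule \eqref{eq:rule} is symmetric in $\mu$ and $\nu$. Transposing $A$ therefore
transposes its growth diagram and exchanges the two patterns. So $A$ is symmetric if and
only if the two patterns are equal.
\end{proof}

\subsection{The largest entry}

It remains to show that $\lambda(n,n)_1=L(A)$, which is a form of Schensted's theorem
\cite{Sch}. We use the invariance of path weights under the two-row Pitman transform,
versions of which appear in \cite{NY,BBO,DOV}. For a row $x=(x_1,\dots,x_n)$, the
corresponding capital letter denotes its partial sums: $X_j=x_1+\dots+x_j$ and $X_0=0$.

\begin{lemma}\label{lem:two}
Let $x,y$ be adjacent rows of an $n\times n$ integer matrix, with $x$ above $y$. Replace
them by the rows $x',y'$ determined by
\begin{equation}\label{eq:pitman}
  Y'_j=\min(X_{j-1},\,Y'_{j-1}+y_j),\qquad x'_j+y'_j=x_j+y_j\qquad(1\le j\le n).
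\end{equation}
Then $L$ does not change.
\end{lemma}

\begin{proof}
Put $D_k=Y_k-X_{k-1}$ and $C_k=Y_k-Y'_k=X'_k-X_k$. By \eqref{eq:pitman},
\[
  C_k=\max(C_{k-1},D_k).
\]
Consider a path that enters the lower row in column $p$, steps up in column $k$, and leaves
the upper row in column $q$. From these two rows it collects $X_q-Y_{p-1}+D_k$ before the
replacement and $X_q-Y_{p-1}+E_k$ after it, where
\[
  E_k=C_q-(C_k-D_k)-(C_{k-1}-C_{p-1}).
\]
So it suffices to show, for fixed $p\le q$, that $D_k$ and $E_k$ have the same maximum over
$p\le k\le q$.

If $C_{p-1}=C_p=\dots=C_q$, then $E_k=D_k$ throughout this range. Otherwise
$C_k>C_{k-1}$ for some $k$ in the range, and every such $k$ has $D_k=C_k$. The last such
$k$ gives $D_k=C_q$, and the first gives $E_k=C_q$. Since $D_k\le C_q$ and $E_k\le C_q$
throughout the range, both maxima equal $C_q$.
\end{proof}

\begin{proposition}\label{prop:L}
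For every $n\times n$ matrix $A$ over $\Z_{\ge0}$, we have $\lambda(n,n)_1=L(A)$.
\end{proposition}

\begin{proof}
For $0\le i\le n$, let $B_i$ be the $n\times n$ matrix with entries
\[
  (B_i)_{r,j}=\begin{cases}
    \lambda(i,j)_r-\lambda(i,j-1)_r&(r\le i),\\
    a_{r,j}&(r>i).
  \end{cases}
\]
Thus $B_0=A$. We first fix $i\ge1$ and show that $L(B_i)=L(B_{i-1})$.

At the cell $(i,j)$, use the notation of \eqref{eq:rule} and \eqref{eq:cell}, and put
$z^r_j=d_r-\nu_r$. This defines rows $z^1,\dots,z^n$, and \eqref{eq:rule} becomes
\begin{equation}\label{eq:z}
  \lambda_{r+1}=\min(\kappa_r,\,\nu_{r+1}+z^{r+1}_j),\qquad
  z^r_j+(\lambda_{r+1}-\nu_{r+1})=(\mu_r-\kappa_r)+z^{r+1}_j.
\end{equation}
For $i\le r<n$ we have $\kappa_r=\mu_r=\nu_{r+1}=\lambda_{r+1}=0$, so $z^r=z^{r+1}$. Hence
$z^i=z^n$, which is row $i$ of $A$ and of $B_{i-1}$. Since $d_1=\lambda_1$, the row $z^1$
is row $1$ of $B_i$. For $r<i$, the equations \eqref{eq:z} are exactly \eqref{eq:pitman}
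with
\[
  x=\text{row $r$ of }B_{i-1},\qquad y=z^{r+1},\qquad
  x'=z^r,\qquad y'=\text{row $r+1$ of }B_i;
\]
indeed $X_{j-1}=\kappa_r$, $X_j=\mu_r$, $Y'_{j-1}=\nu_{r+1}$ and $Y'_j=\lambda_{r+1}$. So
the replacements of Lemma~\ref{lem:two} in rows $r$ and $r+1$, for $r=i-1,\dots,1$, turn
$B_{i-1}$ into $B_i$. It follows that $L(A)=L(B_n)$.

Now write $\lambda^j=\lambda(n,j)$ and $\lambda^j_{n+1}=0$. Since
$\lambda^{j-1}_r\ge\lambda^j_{r+1}$, we have
\[
  \lambda^j_r=(B_n)_{r,j}+\max(\lambda^{j-1}_r,\lambda^j_{r+1}).
\]
The entries of $B_n$ are non-negative, so this is also the recursion for the largest weight
of a partial path from $(n,1)$ to $(r,j)$ in $B_n$. Therefore $L(B_n)=\lambda^n_1$.
\end{proof}

\section{The bijection between QTCPPs and SPPs}\label{sec:main}

\begin{theorem}\label{thm:main}
For all $n\ge1$ and $M\ge0$, the map $\Psi\circ\Phi\colon\QTCPP{n}{M}\to\SPP{n}{M}$ is a
bijection.
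\end{theorem}

\begin{proof}
By Construction~\ref{con:phi}, $\Phi$ is a bijection onto $\Sym{n}{M}$. By
Construction~\ref{con:psi} and Proposition~\ref{prop:L}, $\Psi$ maps $\Sym{n}{M}$
bijectively onto the patterns with $\lambda^n_1\le M$, that is, onto $\SPP{n}{M}$.
\end{proof}

A small change in the first step yields both of Proctor's identities \eqref{eq:proctor}.

\begin{construction}\label{con:parity}
For $\pi\in\pstairPP{n}{M}$, let $b$ be $\partial\pi$ with its inner entries halved, and
put $\Phi'(\pi)=A(b)$. Then $\Psi\circ\Phi'\colon\pstairPP{n}{M}\to\SPP{n}{M}$ is a
bijection.
\end{construction}

\begin{proof}
Let $\pi$ be in the domain of Lemma~\ref{lem:transfer}. By induction on $i+j$, its inner
entries are all congruent to $M$ modulo $2$ if and only if those of $\partial\pi$ are all
even. Such arrays $\pi$ therefore correspond bijectively to arbitrary arrays $b\ge0$. The
bracket in \eqref{eq:fold} is now the sum of $\partial\pi$ along $R$, so $L(A(b))$ is the
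maximum of $M-\pi_{i,j}$ over the outer cells. This is at most $M$ exactly when $\pi\ge0$.
Hence $\Phi'$ is a bijection onto $\Sym{n}{M}$, and we conclude as in
Theorem~\ref{thm:main}.
\end{proof}

The parity property of $\Psi$ in the next proof is known; see \cite[Theorem~29]{PPS}.

\begin{construction}\label{con:even}
Take $M=2m$. Then $\pi\mapsto\Psi(\Phi'(2\pi))$ is a bijection
$\stairPP{n}{m}\to\eSPP{n}{m}$.
\end{construction}

\begin{proof}
Doubling identifies $\stairPP{n}{m}$ with the elements of $\pstairPP{n}{2m}$ whose outer
entries are even. For every element of $\pstairPP{n}{2m}$ all the $u_{i,j}$ are even, so
$\Phi'$ maps these elements onto the matrices in $\Sym{n}{2m}$ with even diagonal.

For a symmetric matrix we have $\mu=\nu$ at each cell $(i,i)$, so every $\mu_r+\nu_r$ is
even there. By \eqref{eq:rule} and \eqref{eq:back}, all parts of $\lambda(i,i)$ are even if
and only if $a_{i,i}$ and all parts of $\lambda(i-1,i-1)$ are even. Thus the matrix has
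even diagonal exactly when all parts of $\lambda(n,n)$ are even. By \eqref{eq:diag}, these
parts are the diagonal entries of the SPP.
\end{proof}

\section{A Full Example}\label{sec:ex}

Let $n=4$ and $M=6$, and take the QTCPP used in \cite[Section~8]{Ino}. The first step gives
\[
  \pi=\begin{matrix}6&5&5&3\\6&5&1\\5&2\\5\end{matrix}\ ,\qquad
  \partial\pi=\begin{matrix}0&1&0&2\\0&0&4\\1&3\\0\end{matrix}\ ,\qquad
  A=\Phi(\pi)=\begin{pmatrix}0&1&0&0\\1&3&0&1\\0&0&4&0\\0&1&0&2\end{pmatrix}.
\]
A heaviest path passes through the entry $4$, and $L(A)=1+4+1=6$. With trailing zeros
omitted, the growth diagram is
\[
  \begin{array}{c|cccc}
    \lambda(i,j)&j=1&j=2&j=3&j=4\\\hline
    i=1&0&(1)&(1)&(1)\\
    i=2&(1)&(5)&(5)&(5,1)\\
    i=3&(1)&(5)&(5,4)&(5,5)\\
    i=4&(1)&(5,1)&(5,5)&(6,5,2)
  \end{array}
\]
At the last cell, for instance, $\kappa=(5,4,0,0)$, $\mu=\nu=(5,5,0,0)$ and $d_4=2$. The
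rule \eqref{eq:rule} gives $(\lambda_4,d_3)=(0,2)$, then $(\lambda_3,d_2)=(2,6)$, and then
$(\lambda_2,d_1)=(5,6)$. Placing the last row of the diagram on the diagonals as in
\eqref{eq:diag}, we obtain
\[
  \Psi(\Phi(\pi))=\begin{matrix}6&5&5&1\\5&5&5&1\\5&5&2&0\\1&1&0&0\end{matrix}
  \ \in\SPP{4}{6}.
\]
The image of $\pi$ computed in \cite{Ino} has first row $(6,4,4,3)$, so the two bijections
are different.

\section{Conclusion}\label{sec:end}

QTCPPs, parity staircase plane partitions and SPPs all encode the set $\Sym{n}{M}$. The
first two record the heaviest routes in half of the matrix, and the third records the
boundary of its growth diagram. This accounts for the identities of Schreier-Aigner and
Proctor at once.

\medskip
\noindent\textbf{Future directions.}
In \cite{Ino}, the even case is solved first and then lifted, which requires a bijection
$\stairPP{n}{m}\to\eSPP{n}{m}$ preserving an auxiliary statistic. Here the even case is a
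restriction of the general one, so that property is neither needed nor claimed for
Construction~\ref{con:even}. It would be interesting to know whether a simple variant of
the construction has it.

\end{document}
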